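\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[portrait,a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\TR}{\mathrm{tr}}
\newcommand{\VAR}{\mathrm{Var}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Euclidean random matrices with a measurable kernel]{On high-dimensional Euclidean random matrices with a measurable kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euclidean random matrices, Marcenko-Pastur distribution, log-concave distribution, $L^2$-differentiability.}
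\subjclass[2020]{60B20; 15A18; 52A23.}

\begin{abstract}
We consider the $n\times n$ matrix with entries $f(\|X_i-X_j\|^2)$, where the $X_i$'s are i.i.d.~isotropic log-concave vectors in $\dR^p$, $p$ is proportional to $n$, and $f$ is only measurable. We prove that the empirical distribution of its eigenvalues converges to an affine image of the Marcenko-Pastur law if and only if a truncation of $f$ is differentiable at $2$ in the $L^2$ sense. We also determine the functions $f$ for which this distribution is tight, and for all of them we give an equivalent Gaussian model.
\end{abstract}

\maketitle

\section{Introduction}

For each $n\geq1$, let $Y=Y(n)$ be a random vector in $\dR^p$, $p=p(n)$, where
$$
\lim_{n\to\infty}p/n=y\in(0,\infty).
$$
We always assume that $Y$ is \emph{isotropic}, that is $\dE Y=0$ and $\dE[YY^T]=I/p$, and that it has a \emph{log-concave} density. Let $X_1,\dots,X_n$ be independent copies of $Y$, the samples for all $n$ being defined on one probability space. Given a Borel function $f:[0,\infty)\to\dR$, which we extend by $0$ to $\dR$, the associated Euclidean random matrix is
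$$
A_{ij}=f(\|X_i-X_j\|^2),\qquad 1\leq i,j\leq n.
$$
We write $\mu_B=\frac1n\sum_i\delta_{\lambda_i(B)}$ for the empirical spectral distribution of a symmetric matrix $B$, and $S$ for a random variable with the Marcenko-Pastur law
$$
\nu_{MP}(dx)=(1-y)^+\delta_0(dx)+\frac{y}{2\pi x}\sqrt{(y_+-x)(x-y_-)}\,\IND_{[y_-,y_+]}(x)dx,\qquad y_\pm=(1\pm y^{-1/2})^2.
$$

El Karoui \cite{EK} discovered that in this regime a smooth $f$ acts on the spectrum as an affine function would. For log-concave vectors, Bordenave \cite{B} proved that $\mu_A$ converges to the law of $f(0)-f(2)+2f'(2)-2f'(2)S$ if $f$ is three times differentiable at $2$. Do and Vu \cite{DV} conjectured that one derivative suffices. Both papers point out that this would follow from a sharp thin-shell estimate, and the conjecture is now a consequence of \cite[Lemma 1]{DV} and of the thin-shell theorem of Klartag and Lehec \cite{KL2}. These results give sufficient conditions only. Our main result gives the exact condition, which turns out to be the same for all log-concave distributions.

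\begin{theorem}\label{th:main}
Let $\alpha,\beta\in\dR$. Then $\mu_A$ converges weakly, almost surely, to the law of $f(0)-\alpha+2\beta-2\beta S$ if and only if
\begin{equation}\label{eq:diff}
\int_{-\eta}^{\eta}\big(f(2+t)-\alpha-\beta t\big)^2\wedge1\;dt=o(\eta^3)\qquad\hbox{as }\eta\to0.
\end{equation}
\end{theorem}

Every affine image of $\nu_{MP}$, including every Dirac mass, is of this form. If $f$ is bounded near $2$, then \eqref{eq:diff} says that $f$ has an $L^2$-derivative at $2$ in the sense of Calder\'on and Zygmund \cite{CZ}. It does not force $f$ to be continuous at $2$, nor even essentially bounded near $2$. On the other hand, it is stronger than approximate differentiability. For example, the indicator function of a set $E$ satisfies \eqref{eq:diff} with $\alpha=\beta=0$ exactly when $E\cap[2-\eta,2+\eta]$ has measure $o(\eta^3)$.

We will use the following results on log-concave vectors. The first is due to Pajor and Pastur. In it, $X$ is the $p\times n$ matrix with columns $X_1,\dots,X_n$.

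\begin{theorem}[\cite{PP}]\label{th:PP}
The measure $\mu_{X^TX}$ converges weakly to $\nu_{MP}$ in probability.
\end{theorem}

The second gathers the slicing theorem, the thin-shell theorem and Klartag's bound on the Poincar\'e constant.

\begin{theorem}[\cite{KL1,KL2,K}]\label{th:LC}
There are universal constants $c,C>0$ such that, if $p\geq2$ and $x\in\dR^p$ is centered, with identity covariance and a log-concave density $\rho$, then
\begin{enumerate}[(i)]
\item $\sup\rho\leq C^p$;
\item $\dP\big(\big|\|x\|^2-p\big|\geq t\sqrt p\big)\leq Ce^{-c\sqrt t}$ for all $t>0$;
\item $\VAR\, w(x)\leq C\log p\;\dE\|\nabla w(x)\|^2$ for all locally Lipschitz $w$.
\end{enumerate}
\end{theorem}

The logarithm in (iii) has recently been removed, see \cite{BKL}, but we do not need this.

Let us explain where \eqref{eq:diff} comes from. Given the norms of the vectors, $\sqrt pX_i^TX_j$ is nearly Gaussian. Regressing $A_{ij}$ on this variable splits $A$ into a matrix of small rank, a linear part and a residual. The residual should behave as a matrix with independent entries. It would then contribute to the variance of the spectrum and not to its third central moment, and the skewness of $\nu_{MP}$ can be reached only if it vanishes. Our second theorem confirms this picture whenever the spectrum does not escape to infinity.

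Let $g$ and $g_{ij}=g_{ji}$ be standard Gaussian variables and let $\Gamma_i$ be isotropic Gaussian vectors in $\dR^p$, all independent and independent of $X$. Given $\alpha\in\dR$, set $\bar f=(f-\alpha)\IND(|f-\alpha|\leq1)$ and $\theta(r)=\sqrt p\,\dE[g\bar f(r-2g/\sqrt p)]$. Define $\wt A$ by $\wt A_{ii}=f(0)$ and, for $i\neq j$,
$$
\wt A_{ij}=f\Big(r_{ij}-\frac{2g_{ij}}{\sqrt p}\Big)+\theta(r_{ij})\Big(\Gamma_i^T\Gamma_j-\frac{g_{ij}}{\sqrt p}\Big),\qquad r_{ij}=\|X_i\|^2+\|X_j\|^2.
$$

\begin{theorem}\label{th:main2}
The sequence $(\mu_A)$ is almost surely tight if and only if, for some $\alpha\in\dR$,
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\limsup_{\eta\to0}\frac1{\eta^3}\int_{-\eta}^\eta\frac{(f(2+t)-\alpha)^2}{L^2}\wedge1\;dt=0.
\end{equation}
In this case, almost surely, $\int\psi\,d\mu_A-\dE\int\psi\,d\mu_{\wt A}\to0$ for all bounded continuous $\psi$.
\end{theorem}

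So the asymptotic spectrum depends on $Y$ only through the law of $\|Y\|$. For $f(x)=|x-2|^\gamma$, $\gamma>0$, there is a Dirac limit if $\gamma>1$, tightness without a Marcenko-Pastur limit if $\gamma=1$, and no tightness if $\gamma<1$. For locally bounded kernels, the limits of Theorem \ref{th:main} are the only universal ones.

\begin{corollary}\label{cor}
Let $f$ be bounded near $2$. If $\mu_A$ converges almost surely to the same probability measure when $Y$ is Gaussian and when $Y$ is uniform on a Euclidean ball, then \eqref{eq:diff} holds for some $\alpha,\beta$.
\end{corollary}

For inner-product kernels, the decomposition into a linear part and an independent noise is due to Cheng and Singer \cite{CS}. It was developed in \cite{DV,LY,DLMY} for spherical vectors and for vectors with independent coordinates. Here we have neither a product structure nor any control on the oscillations of $f$. The tool which replaces them is an uncertainty principle for log-concave measures, Proposition \ref{prop:high} below.

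\section{Proofs}

\subsection{Perturbation and concentration inequalities}

As in \cite{B}, let $d(\mu,\nu)$ be the supremum of $\int\psi\,d\mu-\int\psi\,d\nu$ over the $1$-Lipschitz functions $\psi$ of total variation at most $1$. This distance metrizes weak convergence. The rank and Hoffman-Wielandt inequalities give, for symmetric $B,B'$ of size $n$,
\begin{equation}\label{eq:pert}
d(\mu_B,\mu_{B'})\leq\sqrt{\tfrac1n\TR(B-B')^2}\wedge\tfrac1n\rank(B-B').
\end{equation}
Suppose that $B-B'$ is random, with zero diagonal and identically distributed off-diagonal entries. Using the rank bound for its entries of modulus larger than $1$, and the trace bound for the others, we get
\begin{equation}\label{eq:pert2}
d(\dE\mu_B,\dE\mu_{B'})\leq\delta+\sqrt\delta,\qquad\delta=n\,\dE\big[(B_{12}-B'_{12})^2\wedge1\big].
\end{equation}

It is shown in \cite[\S2.2]{B} that $\int\psi\,d\mu_A-\dE\int\psi\,d\mu_A\to0$ almost surely, for any measurable $f$ and any $\psi$ of bounded variation. Apply this to a suitable countable family of functions $\psi$, containing the indicators of the intervals $[-k,k]$. We see that it suffices to prove our results with $\dE\mu_A$ in place of $\mu_A$.

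\subsection{Rescaling and notation}

Let $\rho$ be the density of $x_i=\sqrt pX_i$, and let $x,z$ be independent with density $\rho$. We set
$$
s(x)=\frac{\|x\|^2-p}{\sqrt p},\qquad u=s(x)+s(z),\qquad\xi=\frac{x^Tz}{\sqrt p},\qquad D=u-2\xi.
$$
The values of these functions at $(x_i,x_j)$ are denoted by $s_i,u_{ij},\xi_{ij},D_{ij}$. Thus $\|X_i-X_j\|^2=2+D_{ij}/\sqrt p$. For $h:\dR\to\dR$, let $W(h)$ be the matrix with zero diagonal and off-diagonal entries $h(D_{ij})/\sqrt p$. Put
$$
F(t)=f(2+t),\qquad Q_\eta(F)=\eta^{-3}\int_{-\eta}^\eta F^2\wedge1 .
$$
If $h(t)=\sqrt p\,(F(t/\sqrt p)-\alpha)$ and $J$ is the all-ones matrix, then
\begin{equation}\label{eq:scale}
A=(f(0)-\alpha)I+\alpha J+W(h),\qquad\int_{-R}^Rh^2\wedge p=R^3Q_{R/\sqrt p}(F-\alpha).
\end{equation}
We call a sequence of Borel functions $h=h_n$ \emph{admissible} if there is $K$ such that $\int_{-R}^Rh^2\wedge p\leq KR^K$ for all $R\geq1$ and all $n$. In Subsections \ref{ss:high}--\ref{ss:scale}, $n$ may run through any subsequence.

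We write $U\prec U'$ if $U\leq C(\log p)^CU'$ for large $n$. A quantity is \emph{negligible} if it is $O(p^{-k})$ for every $k$. Since $D/2=s((x-z)/\sqrt2)$, Theorem \ref{th:LC}(ii) shows that all moments of $s,u,D,\xi$ are bounded in $n$. It also shows that their moduli exceed $\ell=(\log p)^3$ with negligible probability.

We identify a kernel $\kappa(x,z)$ with its integral operator on $L^2(\rho)$. Its operator norm is $\|\kappa\|$ and its Schatten norms are $\|\kappa\|_{S_q}$, so that $\|\kappa\|_{S_4}^2\leq\|\kappa\|\|\kappa\|_{S_2}$. The $L^q$ norm of a random variable is $\|\cdot\|_q$. A function or a kernel is \emph{moderate} if its $L^q$ norm is $\prec1$ for each finite $q$. A moderate kernel is \emph{light} if, for each finite $q$ and uniformly in $v$,
$$
\|\kappa v\|_q+\|\kappa^Tv\|_q\prec p^{-1/2}\|v\|_2 .
$$

We record two consequences of Theorem \ref{th:LC}(iii). With $\Theta(x)=xx^T-I$,
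\begin{equation}\label{eq:poinc}
\|w-\dE w\|_q\prec\sup\|\nabla w\|,\qquad\big\|\dE[v(x)\Theta(x)]\big\|_{S_2}\prec\|v\|_2 .
\end{equation}
The first is the concentration of Lipschitz functions under a Poincar\'e inequality \cite{GM}. The second is dual to $\VAR(x^TBx)\prec\|B\|_{S_2}^2$.

\subsection{High frequencies}\label{ss:high}

\begin{proposition}\label{prop:high}
There are a universal $c>0$ and a Borel set $G\subset\dR^p$, with $\dP(x\notin G)$ negligible, such that for all $t\in\dR$,
$$
\big\|\IND_G(x)\,e^{itx^Tz}\,\IND_G(z)\big\|\leq(1+t^2)^{-cp}.
$$
\end{proposition}

We will transform one coordinate at a time, conditioning $x$ and $z$ in opposite orders. This is analogous to the submultiplicativity argument of Dyatlov and Jin \cite{DJ} for discrete Cantor sets. In this proof only, subscripts denote coordinates.

\subsubsection*{Step 1 : dimension one}
Consider two log-concave densities on $\dR$, with standard deviations $\sigma,\sigma'$. We claim that the kernel $e^{itab}$, acting between their $L^2$ spaces, has norm at most
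\begin{equation}\label{eq:1d}
(1+t^2\sigma^2\sigma'^2)^{-c}.
\end{equation}
We may assume $\sigma=\sigma'=1$. The densities are then unimodal and bounded by $1$, see \cite[Lemma 5.5]{LV}. The same holds for their symmetrizations $Z,Z'$ (differences of two independent copies), which we take independent. The fourth power of the $S_4$ norm of the kernel is $\dE\psi(tZ)$, where $\psi(r)=\dE\cos(rZ')$.

The densities have total variation at most $2$, so $0\leq\psi(r)\leq4/r^2$. By unimodality, the sum of the density of $Z'$ over a progression of step $2\pi/|r|$ is at most $1+|r|/2\pi$. Hence $rZ'$ is within $(|r|\wedge1)/5$ of $2\pi\mathbb Z$ with probability at most $1/2$, and $\psi(r)\leq1-c(r^2\wedge1)$. As the density of $Z$ is at most $1$, we obtain $\dE\psi(tZ)\leq(1-c'(t^2\wedge1))\wedge(8/|t|)$. This implies \eqref{eq:1d}.

\subsubsection*{Step 2 : most conditional variances are not small}
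Let $\rho_j$ be the conditional density of $x_j$ given $x_{<j}=(x_1,\dots,x_{j-1})$. It is log-concave by Pr\'ekopa's theorem. Let $\sigma_j$ be its standard deviation, $e_j=\IND(\sigma_j<\veps)$ and $N=\sum_je_j$. Define $\rho_j',e'_j,N'$ in the same way, conditioning on $x_{>j}$ instead. We take $G=\{N\leq p/4,\ N'\leq p/4\}$.

The Cauchy-Schwarz inequality with weight $1+(r-\bar r)^2/\sigma_j^2$, where $\bar r$ is the mean of $\rho_j$, gives $\int\rho_j^{1/2}\leq(2\pi\sigma_j)^{1/2}$. Also $\int\rho_j(r)^{1/2}e^{-r^2/4}dr\leq(2\pi)^{1/4}$. Thus, for either value of $e_j$,
$$
\dE\big[\veps^{-e_j/2}\rho_j(x_j)^{-1/2}e^{-x_j^2/4}\,\big|\,x_{<j}\big]\leq\sqrt{2\pi}.
$$
Iterating, $\dE[\veps^{-N/2}\rho(x)^{-1/2}e^{-\|x\|^2/4}]\leq(2\pi)^{p/2}$. By Theorem \ref{th:LC}(i) and Markov's inequality,
$$
\dP(N>p/4,\ \|x\|^2\leq2p)\leq(2\pi eC\veps^{1/4})^{p/2}\leq e^{-p}
$$
for a small universal $\veps\in(0,1)$. The same holds for $N'$. Since $\dP(\|x\|^2>2p)$ is negligible, so is $\dP(x\notin G)$.

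\subsubsection*{Step 3 : factorization}
Let $v_0\in L^2(\rho)$ vanish outside $G$, and define
$$
v_j(x_{\leq j},z_{>j})=\int e^{itx_jz_j}\,v_{j-1}(x_{<j},z_{\geq j})\,\rho'_j(z_j\,|\,z_{>j})\,dz_j .
$$
Then $v_p(x)=\dE_z[e^{itx^Tz}v_0(z)]$. Let $\lambda=(1+\veps^4t^2)^{-c}$. For fixed $x_{<j}$ and $z_{>j}$, the map $v_{j-1}\mapsto v_j$ from $L^2(\rho'_j)$ to $L^2(\rho_j)$ has norm at most $\lambda^{1-e_j(x)-e'_j(z)}$, by \eqref{eq:1d}. Set
$$
I_j=\dE\Big[|v_j|^2\lambda^{2\sum_{k\leq j}e_k(x)-2\sum_{k>j}e'_k(z)}\Big].
$$
The powers of $\lambda$ in $I_j$ and $I_{j-1}$ are functions of $(x_{<j},z_{>j})$. Conditioning on these variables gives $I_j\leq\lambda^2I_{j-1}$. Therefore
$$
\lambda^{p/2}\|\IND_Gv_p\|_2^2\leq I_p\leq\lambda^{2p}I_0\leq\lambda^{3p/2}\|v_0\|_2^2 .
$$
The norm in Proposition \ref{prop:high} is thus at most $\lambda^{p/2}$. We conclude with $1+\veps^4t^2\geq(1+t^2)^{\veps^4}$. \qed

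\subsection{Low frequencies}

The next lemma is an operator version of the central limit theorem for $\xi$, for which see \cite{JLV,Liu}.

\begin{lemma}\label{le:low}
Uniformly in $|\omega|\leq2\log p$, the kernel $e^{i\omega\xi}-e^{-\omega^2/2}$ is light, and
$$
\big\|e^{i\omega\xi}-e^{-\omega^2/2}(1+i\omega\xi)\big\|_{S_4}\prec p^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $U=e^{i\omega\xi}$, $t=\omega/\sqrt p$ and $\chi(\omega)=\dE e^{i\omega\xi}$. Let $P_0,P_1$ be the orthogonal projections on the constant and on the linear functions. Their kernels are $1$ and $x^Tz$. Put $P=I-P_0$ and $P_2=P-P_1$.

Let $w=Uv$. Bessel's inequality gives $\|\nabla w(x)\|=|t|\,\|\dE_z[ze^{i\omega\xi}v(z)]\|\leq|t|\|v\|_2$. By \eqref{eq:poinc} and the symmetry of $U$,
\begin{equation}\label{eq:first}
\|PUv\|_q\prec p^{-1/2}\|v\|_2,\qquad\|UP\|=\|PU\|\prec p^{-1/2}.
\end{equation}
Next, $\nabla^2w=-t^2\big(wI+\dE_z[\Theta(z)e^{i\omega\xi}v(z)]\big)$. Applying Theorem \ref{th:LC}(iii) to $w-x^T\dE\nabla w$ and then to $\nabla w$, and using \eqref{eq:poinc}, we find $\|P_2w\|_2\prec p^{-1}(\sqrt p\|w\|_2+\|v\|_2)$. With \eqref{eq:first} this gives $\|P_2UP\|\prec1/p$, and by symmetry
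\begin{equation}\label{eq:second}
\|PUP-P_1UP_1\|\prec1/p .
\end{equation}
The operator in \eqref{eq:second} has $S_2$ norm at most $1$, while $P_0UP$ and $PUP_0$ have rank at most one. Hence
\begin{equation}\label{eq:S4}
\|U-\chi P_0-P_1UP_1\|_{S_4}\prec p^{-1/2}.
\end{equation}

In the basis of coordinate functions, $P_1UP_1$ has matrix $B=\dE[xz^Te^{i\omega\xi}]$. We compute it with a Stein kernel, constructed as in \cite{CFP}. By Theorem \ref{th:LC}(iii) and the Riesz representation theorem in the closure of the space of gradients, there is a matrix field $\tau$ such that $\dE[xw(x)]=\dE[\tau\nabla w]$ for smooth Lipschitz $w$, and $\dE\|\tau^Ta\|^2\prec1$ for all unit vectors $a$. Taking $w$ linear shows that $\tau_0=\tau-I$ is centered. We get
$$
B=it\,\dE[\tau(x)zz^Te^{i\omega\xi}]=it\Big(\chi I+\dE[\Theta(z)e^{i\omega\xi}]+\dE[\tau_0(x)e^{i\omega\xi}]+\dE[\tau_0(x)\Theta(z)e^{i\omega\xi}]\Big).
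$$
We claim that the three expectations on the right have $S_2$ norm $\prec1$. For the first, this is \eqref{eq:poinc}. The second equals $\dE[\tau_0\,PU1]$, so each of its rows has norm $\prec p^{-1/2}$. For the third, let $a,b$ be real unit vectors and $v_k=(\Theta b)_k$. These functions are centered, $\sum_k\|v_k\|_2^2\prec p$ by Theorem \ref{th:LC}(iii), and $\sum_k\|P_1v_k\|_2^2=\|\dE[(z^Tb)\Theta(z)]\|_{S_2}^2\prec1$. By \eqref{eq:first} and \eqref{eq:second}, $\sum_k\|PUv_k\|_2^2\prec1/p$. Therefore
$$
\big|a^T\dE[\tau_0(x)\Theta(z)e^{i\omega\xi}]b\big|=\Big|\sum_k\dE\big[(\tau_0^Ta)_k\,PUv_k\big]\Big|\prec p^{-1/2},
$$
and the claim follows.

We have shown that $\|B-it\chi I\|_{S_2}\prec p^{-1/2}$. Since $\TR B=-i\sqrt p\,\chi'(\omega)$, taking traces gives $|\chi'+\omega\chi|\prec p^{-1/2}$, whence $|\chi-e^{-\omega^2/2}|\prec p^{-1/2}$. Inserting these estimates in \eqref{eq:S4} proves the $S_4$ bound. Lightness follows from $U-\chi P_0=PU+P_0UP$ and \eqref{eq:first}.
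\end{proof}

\subsection{Measurable kernels}

For $\varphi:\dR\to\dR$ and $r\in\dR$, let
$$
m_\varphi(r)=\dE\varphi(r-2g),\qquad a_\varphi(r)=\dE[g\,\varphi(r-2g)].
$$
Say that $\varphi=\varphi_n$ is \emph{tame} if $\int|\varphi|\prec1$ and $\sup|\varphi|\leq p^{O(1)}$. Then $\hat\varphi(\omega)=\frac1{2\pi}\int\varphi(t)e^{-i\omega t}dt$ satisfies $|\hat\varphi|\prec1$, and
\begin{equation}\label{eq:ma}
m_\varphi(u)=\int\hat\varphi(\omega)e^{-2\omega^2}e^{i\omega u}d\omega,\qquad a_\varphi(u)=\int(-2i\omega)\hat\varphi(\omega)e^{-2\omega^2}e^{i\omega u}d\omega .
\end{equation}
As $e^{i\omega u}=e^{i\omega s(x)}e^{i\omega s(z)}$, multiplying a kernel by $e^{i\omega u}$ changes none of the norms that we use. So multiplying it by $m_\varphi(u)$ or $a_\varphi(u)$ costs a factor $\prec1$. In particular $a_\varphi(u)\xi$ is light, because $\xi$ is light by \eqref{eq:poinc}.

\begin{proposition}\label{prop:ker}
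If $\varphi$ is tame, there is a symmetric light kernel $\kappa_\varphi$ with $\sup|\kappa_\varphi|\prec1$ such that $\|\varphi(D)-m_\varphi(u)-\kappa_\varphi\|$ is negligible and $\|\kappa_\varphi-a_\varphi(u)\xi\|_{S_4}\prec p^{-1/2}$.
\end{proposition}

\begin{proof}
Set
$$
\kappa_\varphi=\int_{|\omega|\leq\log p}\hat\varphi(\omega)e^{i\omega u}\big(e^{-2i\omega\xi}-e^{-2\omega^2}\big)d\omega,\qquad\varphi^\flat(t)=\int_{|\omega|\leq\log p}\hat\varphi(\omega)e^{i\omega t}d\omega.
$$
The range $|\omega|>\log p$ is negligible in \eqref{eq:ma}. In view of Lemma \ref{le:low}, it only remains to show that $\|(\varphi-\varphi^\flat)(D)\|$ is negligible. The part of this kernel outside $G\times G$ has negligible $S_2$ norm. Let $v,w$ be unit vectors of $L^2(\rho)$ vanishing outside $G$, and consider the complex measure $E\mapsto\dE[v(x)w(z)\IND(D\in E)]$ on $\dR$. By Proposition \ref{prop:high}, its Fourier transform is bounded by $(1+4\omega^2/p)^{-cp}$, which is integrable for large $p$. Fourier inversion for this measure gives
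$$
\big|\dE[v(x)w(z)(\varphi-\varphi^\flat)(D)]\big|\leq\sup|\hat\varphi|\int_{|\omega|>\log p}(1+4\omega^2/p)^{-cp}d\omega,
$$
and the right-hand side is negligible.
\end{proof}

\begin{lemma}\label{le:dens}
Suppose that $0\leq\varphi=O(p)$ and $\int_{-R}^R\varphi\leq KR^K$ for all $R\geq1$. Then $m_\varphi(r)\leq C(1+|r|)^K$, $\|\varphi(D)\|=O(1)$ and $\dE\varphi(D)=\dE\varphi(u-2g)+o(1)$. Moreover, for $R\geq1$,
$$
c_R\int_{-R}^R\varphi\leq\dE\varphi(u-2g)\leq\int_{-R}^R\varphi+\frac CR,
$$
where $c_R>0$ depends only on $R$, and $C$ only on $K$.
\end{lemma}

\begin{proof}
The bound on $m_\varphi(r)$ follows by summing over the unit intervals at integer distances from $r$. As $u$ has bounded moments, the density of $u-2g$ is bounded below on $[-R,R]$, and is at most $1\wedge C_k|t|^{-k}$ for each $k$. This gives the display. For the two other assertions we may replace $\varphi$ by $\varphi\IND_{[-\ell,\ell]}$, at a negligible cost. This function is tame, so Proposition \ref{prop:ker} gives $\|\varphi(D)-m_\varphi(u)\|\to0$. Finally $\|m_\varphi(u)\|_{S_2}=O(1)$.
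\end{proof}

\subsection{Moments}

In this subsection $h$ is admissible and $|h|\leq L\sqrt p$, with $L\geq1$ fixed. Write $m=m_h$, $a=a_h$, $\gamma_i=\sqrt p\,\Gamma_i$ and $\wt\xi_{ij}=\gamma_i^T\gamma_j/\sqrt p$. Let $\wt W(h)$ have zero diagonal and off-diagonal entries
$$
p^{-1/2}\big(h(u_{ij}-2g_{ij})+a(u_{ij})(\wt\xi_{ij}-g_{ij})\big).
$$
Let $V$ and $\wt V$ be obtained from $W(h)$ and $\wt W(h)$ by subtracting $m(u_{ij})/\sqrt p$ from each off-diagonal entry. Set
$$
b_1=a,\qquad b_r(t)=p^{1-r/2}\,\dE\big(h(t-2g)-m(t)\big)^r\quad(r\geq2).
$$
A partition of the vertices of the $k$-cycle, with no two consecutive vertices in the same class, yields a connected simple quotient graph $H$. It has $v(H)$ vertices, and each of its edges $e$ has a multiplicity $r(e)$. We call $H$ a \emph{cactus} if no edge lies on two cycles and all edges lying on a cycle have multiplicity one. Summing over the partitions which give a cactus, put
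$$
M_k=\sum_Hy^{1-v(H)}\;\dE\prod_{e=\{i,j\}\in H}b_{r(e)}(u_{ij}).
$$
In particular,
\begin{equation}\label{eq:M}
M_1=0,\qquad M_2=y^{-1}\dE b_2(u),\qquad M_3=y^{-2}\dE[a(u_{12})a(u_{23})a(u_{31})].
\end{equation}
We have $a^2\leq b_2\leq m_{h^2}$ and $|b_r|\leq(2L)^{r-2}b_2$ for $r\geq2$. By Lemma \ref{le:dens}, each $M_k$ is bounded in $n$. If $h$ vanishes outside a fixed interval, then $m_{h^2}$ is uniformly bounded and $|M_k|\leq(Ck)^k$.

\begin{proposition}\label{prop:mom}
We have $d(\dE\mu_{W(h)},\dE\mu_V)\to0$ and $d(\dE\mu_{\wt W(h)},\dE\mu_{\wt V})\to0$. For each $k$, the $k$-th moments of $\dE\mu_V$ and $\dE\mu_{\wt V}$ are both equal to $M_k+o(1)$.
\end{proposition}

Similar graphs govern other nonlinear models \cite{BP} and heavy Wigner matrices \cite{M}. The proof is in four steps.

\subsubsection*{Step 1 : centering}
Replacing $h$ by $h\IND_{[-\ell,\ell]}$ changes the matrix entries and the variables $b_r(u)$ by amounts which are negligible in every $L^q$. We may therefore assume that $h$ and $h^2$ are tame. Then $\sup|b_r|\prec1$, and $|m|+|m'|\prec1$ by \eqref{eq:ma}. The matrix $(m(u_{ij})/\sqrt p)_{i,j}$ has diagonal entries $\prec p^{-1/2}$. Rounding each $s_i$ to a multiple of $p^{-1/2}$ changes its entries by $\prec1/p$. With probability tending to $1$, all $|s_i|\leq\ell$, and then the rounded matrix has rank $\prec\sqrt p$. The first assertion follows from \eqref{eq:pert}.

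\subsubsection*{Step 2 : the kernels of the edges}
Expand $\frac1n\dE\,\TR V^k$ according to the partition induced by the indices. Suppose that $H$ has $v$ vertices, $e_1$ edges of multiplicity one, called light, and $e_2$ other edges, called heavy. Its contribution is $(y^{1-v}+o(1))\,T(H)$, where
\begin{equation}\label{eq:val}
T(H)=p^{v-1-e_1/2-e_2}\;\dE\prod_{e=\{i,j\}}\kappa_{r(e)}(x_i,x_j),
\end{equation}
with $\kappa_1=h(D)-m(u)$ and $\kappa_r=p^{1-r/2}(h(D)-m(u))^r$ for $r\geq2$.

These kernels are bounded by $p^{O(1)}$. If we fix all variables but $x_i,x_j$, the product over the edges other than $\{i,j\}$ has the form $w(x_i)w'(x_j)$. Hence, at a negligible cost, each kernel may be replaced by another polynomially bounded kernel at negligible distance in operator norm. We replace $\kappa_1$ by the kernel $\kappa_h$ of Proposition \ref{prop:ker}. For $r\geq2$, we expand $\kappa_r$ by the binomial formula. For $1\leq j\leq r$ the function $\varphi=p^{1-r/2}h^j$ is tame, and we replace $\varphi(D)$ by $m_\varphi(u)+\kappa_\varphi$. The new kernels have the following properties:
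\begin{enumerate}[(a)]
\item $\kappa_1$ is light and $\|\kappa_1-a(u)\xi\|_{S_4}\prec p^{-1/2}$;
\item for $r\geq2$, $\kappa_r$ is moderate, and the operator $\kappa_r-b_r(u)$ maps each function $w(s)$ with $|w|\prec1$ to a function of $L^2$ norm $\prec p^{-1/2}$.
\end{enumerate}

For $\wt V$, we first integrate over the independent variables $g_{ij}$. This gives \eqref{eq:val} with $(x_i,\gamma_i)$ as the variable of the vertex $i$. Now $\kappa_1=a(u)\wt\xi$ and $\kappa_2=b_2(u)+a(u)^2(\wt\xi^2-1)$. For $r\geq3$, we have $|\kappa_r-b_r(u)|\prec p^{-1/2}(1+|\wt\xi|)^r$. This follows from the binomial formula, because $\int h^2\prec1$ implies $\dE_g[|h(u-2g)-m(u)|^j(1+|g|)^r]\prec p^{(j-2)^+/2}$. Finally, the mean of $\wt\xi_{12}^2-1$ over $\gamma_2$ is $\|\gamma_1\|^2/p-1$. So (a) and (b) hold again, with $\wt\xi$ in place of $\xi$.

\subsubsection*{Step 3 : only cacti contribute}
We enlarge the class of graphs. Let $H$ be connected and simple. Each vertex carries a moderate function, which is included in the product \eqref{eq:val}. Each edge is either light and carries a light kernel, or heavy and carries a moderate kernel. Each edge also has a parity, light edges being odd, and every vertex meets an even number of odd edges. Our quotient graphs are of this type, with the parity of $r(e)$. Call $H$ \emph{bad} if a heavy edge lies on a cycle or if an edge lies on two cycles. We show by induction on $v$ that $|T(H)|\prec1$, and that $|T(H)|\prec p^{-1/2}$ if $H$ is bad.

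The case $v=1$ is clear. Let $d_1,d_2$ be the numbers of light and heavy edges at a vertex. If $d_1+2d_2\geq4$ at all vertices, then $e_1/2+e_2\geq v$, and $|T(H)|\prec1/p$ by H\"older's inequality. Otherwise, by parity, one of the following two reductions is available.

\emph{There is a leaf with an even heavy edge.} Integrating over the leaf multiplies the function at its neighbor by a moderate function. This changes neither $T(H)$ nor badness.

\emph{There is a vertex with exactly two edges, both odd, one of them light.} Let $w$ be its function, $\kappa$ the light kernel and $\kappa'$ the other one. The operator product $\sqrt p\,\kappa w\kappa'$ has a moderate kernel, as one sees by applying the definition of lightness to $w\kappa'(\cdot,z)$ for each $z$. It is light if $\kappa'$ is light, since $\|w\kappa'v\|_2\leq\|w\|_4\|\kappa'v\|_4$, and similarly for the transpose. Replace the vertex and its edges by one odd edge, of the same type as $\kappa'$, carrying this kernel. Then $T(H)$ is unchanged. If the two neighbors were not adjacent, badness is unchanged too.

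If they were adjacent, merge the two parallel edges into one heavy edge, multiplying kernels and adding parities, and call the result $H'$. If one of the merged edges was heavy, then $|T(H)|\leq p^{-1/2}|T(H')|$, which is enough. If both were light, then $T(H)=T(H')$. In that case, suppose that $H'$ is not bad. Its new edge is then a bridge, the light triangle that it replaces is a block of $H$, and $H$ is not bad. This completes the induction.

\subsubsection*{Step 4 : the value of a cactus}
The blocks of a cactus are cycles of light edges, and bridges. A bridge has even multiplicity, so it is heavy. We allow vertex functions $w_i(s_i)$ with $|w_i|\prec1$, and prove by induction on the number of blocks that
$$
T(H)=\dE\Big[\prod_{e=\{i,j\}}b_{r(e)}(u_{ij})\prod_iw_i(s_i)\Big]+o(1).
$$
Take a block attached to the rest of $H$ at a single vertex, with variable $x$ (any vertex if there is only one block). Integrating over its other vertices by the reductions of Step 3 gives a moderate function $\Phi(x)$. Doing the same with the other blocks gives $T(H)=\dE[\Phi\Phi']$, with $\Phi'$ moderate. Let $\Phi_0(s(x))$ be the mean, over the other vertices of our block, of the product of their $w_i$'s and of the $b_{r(e)}$'s of the block. Then $|\Phi_0|\prec1$. It suffices to show that $\|\Phi-\Phi_0\|_1\prec p^{-1/4}$. Indeed, interpolation with $L^4$ then gives $\|\Phi-\Phi_0\|_2\prec p^{-1/12}$, and the block may be replaced by the vertex function $\Phi_0$.

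For a bridge, this is (b). For a cycle of length $l\geq3$ and any function $w_0$ of $x$ with $|w_0|\leq1$,
$$
\dE[w_0\Phi]=p^{l/2-1}\,\TR(w_0\kappa_1w_1\kappa_1\cdots w_{l-1}\kappa_1).
$$
Both $\kappa_1$ and $a(u)\xi$ have $S_2$, $S_4$ and operator norms $\prec1$, $p^{-1/4}$ and $p^{-1/2}$ respectively. By (a) and H\"older's inequality for Schatten norms, replacing the $\kappa_1$'s one at a time by $a(u)\xi$ changes $\Phi$ in $L^1$ by
$$
\prec p^{l/2-1}\cdot p^{-1/2}\cdot p^{-1/4}\cdot p^{-(l-3)/2}=p^{-1/4}.
$$
After this replacement, \eqref{eq:ma} gives
$$
\Phi(x)=\int e^{i(\omega_1+\omega_l)s(x)}\,\frac{x^TB_1\cdots B_{l-1}x}{p}\,\prod_{j=1}^l\hat a(\omega_j)d\omega_j,\qquad B_j=\dE\big[w_j(s)e^{i(\omega_j+\omega_{j+1})s}xx^T\big],
$$
with $\int|\hat a|\prec1$. Let $c_j=\dE[w_j(s)e^{i(\omega_j+\omega_{j+1})s}]$. By \eqref{eq:poinc}, $\|B_j-c_jI\|_{S_2}\prec1$. Since $\dE|x^T\Delta x|\leq\sqrt p\|\Delta\|_{S_2}$ for any matrix $\Delta$, the fraction differs from $c_1\cdots c_{l-1}$ by $\prec p^{-1/2}$ in $L^1$. Substituting $c_1\cdots c_{l-1}$ for it gives exactly $\Phi_0$. For $\wt V$ the computation is the same, with $\gamma$ in place of $x$ in the quadratic form, and $B_j=c_jI$. This proves Proposition \ref{prop:mom}. \qed

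\subsection{The criterion at a single scale}\label{ss:scale}

\begin{proposition}\label{prop:main}
Let $h$ be admissible and $b,\beta\in\dR$. Then $\dE\mu_{W(h)}$ converges to the law of $b-2\beta S$ if and only if $b=2\beta$ and, for some bounded sequence $(c_n)$,
\begin{equation}\label{eq:aff}
\int_{-R}^R\big(h(t)-c_n-\beta t\big)^2\wedge p\;dt\to0\qquad\hbox{for all }R.
\end{equation}
\end{proposition}

\subsubsection*{Step 1 : sufficiency}
Assume \eqref{eq:aff}. Lemma \ref{le:dens} gives $\dE[(h(D)-c_n-\beta D)^2\wedge p]\to0$. By \eqref{eq:pert2}, we may take $h(t)=c_n+\beta t$. Then $W(h)$ is the sum of $(2\beta-c_n/\sqrt p)I-2\beta X^TX$ and of the matrix $((c_n+\beta s_i+\beta s_j)/\sqrt p)_{i,j}$, which has rank at most $2$. We conclude with Theorem \ref{th:PP}.

\subsubsection*{Step 2 : large entries are rare}
Assume now the convergence, and write $W=W(h)$. Choose $L\geq3$ such that the limit is supported in $[2-L,L-2]$. Call a pair $\{i,j\}$ \emph{large} if $|W_{ij}|>L$. We claim that
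\begin{equation}\label{eq:large}
n\,\dP(|W_{12}|>L)\to0.
\end{equation}
Let $\zeta_{ij}=W_{ij}^2\wedge1$. By Lemma \ref{le:dens}, the corresponding kernel has operator norm at most $C/n$. Hence $\dE[\zeta_{12}\zeta_{23}\cdots\zeta_{k,k+1}]\leq(C/n)^k$.

Suppose that the left side of \eqref{eq:large} is at least $\lambda>0$ along a subsequence. Keep only the indices up to $n'=\lfloor\veps n\rfloor$. Among them, let $\mathcal I$ be the union of those large pairs which meet no other large pair. Then
$$
\dE|\mathcal I|\geq n'(n'-1)\lambda/n-2n'^3(C/n)^2 .
$$
The principal submatrix of $W$ on $\mathcal I$ is $B+\Delta$, where $B$ contains the large entries. The matrix $B$ is a direct sum of $2\times2$ blocks with zero diagonal, so all its eigenvalues have modulus larger than $L$. A nonzero entry of $\Delta$ has modulus at most $L$ and joins two disjoint large pairs. Thus
$$
\dE\,\TR\Delta^2\leq L^2n'^4\,\dE[\zeta_{12}\zeta_{23}\zeta_{34}]\leq L^2C^3\veps^4n .
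$$
By the Hoffman-Wielandt inequality, $B+\Delta$ has at least $|\mathcal I|-\TR\Delta^2$ eigenvalues of modulus larger than $L-1$. By interlacing, so has $W$. Therefore $\dE\mu_W$ gives mass at least $\lambda\veps^2-2C^2\veps^3-L^2C^3\veps^4-o(1)$ to $\{|t|\geq L-1\}$. For small $\veps$ this is a contradiction, and \eqref{eq:large} is proved.

By Lemma \ref{le:dens} applied to $p\IND(|h|>L\sqrt p)$, the set $\{|t|\leq R:|h(t)|>L\sqrt p\}$ has measure $o(1/p)$. Setting $h$ to zero where $|h|>L\sqrt p$ thus does not affect \eqref{eq:aff}. By \eqref{eq:pert2}, it does not affect the limit either. So we may assume that $|h|\leq L\sqrt p$.

\subsubsection*{Step 3 : the skewness is extremal}
By Proposition \ref{prop:mom}, $\dE\mu_V$ converges to the law of $b-2\beta S$ and has a bounded fourth moment, so its first three moments converge. The variable $S$ has mean $1$, variance $1/y$ and third central moment $1/y^2$. From \eqref{eq:M} we get $b=2\beta$ and
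$$
\dE b_2(u)\to4\beta^2,\qquad\dE[a(u_{12})a(u_{23})a(u_{31})]\to-8\beta^3 .
$$
The last expectation is the trace of the cube of the operator $a(u)$, so its modulus is at most $(\dE a(u)^2)^{3/2}$. Hence $\liminf\dE a(u)^2\geq4\beta^2$. As $a^2\leq b_2$, we conclude that $\dE(b_2-a^2)(u)\to0$.

Since $u$ is tight, there is a bounded deterministic sequence $(t_n)$ such that
$$
(b_2-a^2)(t_n)=\dE\big(h(t_n-2g)-m(t_n)-a(t_n)g\big)^2\to0 .
$$
Thus $h(t)-c_n-\beta_nt\to0$ in $L^2[-R,R]$ for all $R$, where $\beta_n=-a(t_n)/2$ and $c_n=m(t_n)-\beta_nt_n$. These are bounded by Lemma \ref{le:dens}. If $\beta'$ is a limit point of $(\beta_n)$, Step 1 shows that $2\beta'(1-S)$ and $2\beta(1-S)$ have the same law. Comparing third moments gives $\beta'=\beta$, and \eqref{eq:aff} follows. \qed

\subsection{Proof of Theorem \ref{th:main2}}

\subsubsection*{Step 1 : the Gaussian model}
Assume \eqref{eq:tight}. Since $Q_\eta(F-\alpha)\leq L^2Q_\eta((F-\alpha)/L)$ for $L\geq1$, and $Q_\eta\leq2/\eta^2$, the function $h$ of \eqref{eq:scale} is admissible. For $R,L\geq1$, let $h'=h\IND(|t|\leq R,\,|h|\leq L\sqrt p)$ and $\varphi=(h-h')^2\wedge p$. By Lemma \ref{le:dens}, both $\dE\varphi(D)$ and $\dE\varphi(u-2g)$ are at most
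$$
R^3Q_{R/\sqrt p}\big((F-\alpha)/L\big)+C/R+o(1).
$$
Next, $\theta(r_{ij})=a_{\bar h}(u_{ij})$, where $\bar h=h\IND(|h|\leq\sqrt p)$. The restriction of $\bar h-h'$ to $[-R,R]$ has $L^1$ norm at most $L\sqrt p\cdot KR^K/p=o(1)$. Outside $[-R,R]$, its square is at most $h^2\wedge p$. By Lemma \ref{le:dens} again, $\dE(a_{\bar h}-a_{h'})(u)^2\leq C/R+o(1)$. Recall that $\wt\xi_{ij}-g_{ij}$ is independent of $u_{ij}$.

Let $\wt W=\wt A-\alpha J-(f(0)-\alpha)I$. Given $\veps>0$, choose $R$ and then $L$ large. From \eqref{eq:pert2}, for large $n$,
$$
d(\dE\mu_{W(h)},\dE\mu_{W(h')})+d(\dE\mu_{\wt W},\dE\mu_{\wt W(h')})\leq\veps .
$$
Proposition \ref{prop:mom} applies to $h'$, with $|M_k|\leq(Ck)^k$. So $\dE\mu_{W(h')}$ and $\dE\mu_{\wt W(h')}$ are tight. By Carleman's criterion, they have the same limit along any subsequence on which all the $M_k$ converge, and hence their distance tends to $0$. As $\veps$ is arbitrary, $\dE\mu_A$ is tight and $d(\dE\mu_A,\dE\mu_{\wt A})\to0$.

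\subsubsection*{Step 2 : tightness implies admissibility}
Assume that $\dE\mu_A$ is tight. We have no a priori bound on $f$, so we normalize it at scales where its oscillation reaches a record. Note that $Q_\eta^{1/2}$ is subadditive, that $Q_\eta\leq8Q_{\eta'}$ for $\eta\leq\eta'\leq2\eta$, and that $Q_\eta(c)=2(c^2\wedge1)/\eta^2$ for a constant $c$. As in Campanato's classical argument, it follows that for any function $F$, $\eta\leq1/4$ and $\delta\leq1$,
\begin{equation}\label{eq:camp}
Q_\eta(F-c)\vee Q_{2\eta}(F-c')\leq\delta^2\quad\Longrightarrow\quad|c-c'|\leq3\delta\eta .
\end{equation}
For $j\geq2$, let $\eta_j=2^{-j}$. Let $L_j$ be the least element of $\{1,2,4,\dots\}$ such that $Q_{\eta_j}((F-\alpha_j)/L_j)\leq1$ for some constant $\alpha_j$. It exists by dominated convergence. If $L\geq\max_{i\leq j}L_i$, then \eqref{eq:camp} gives $|\alpha_i-\alpha_{i+1}|\leq3L\eta_{i+1}$ for $2\leq i<j$. Consequently, with $C$ universal,
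\begin{equation}\label{eq:chain}
|\alpha_i-\alpha_j|\leq3L\eta_i\quad(2\leq i\leq j),\qquad Q_\eta\big((F-\alpha_j)/L\big)\leq C\quad(\eta\geq\eta_j).
\end{equation}

Suppose that $(L_j)$ is unbounded. Let $j$ run through a subsequence along which $L_j=\max_{i\leq j}L_i\to\infty$. Choose $n=n_j$ with $\eta_j\leq p^{-1/2}\leq2\eta_j$, and set $h(t)=\sqrt p\,(F(t/\sqrt p)-\alpha_j)/L_j$. By \eqref{eq:chain}, $h$ is admissible. Also $\limsup_j|\alpha_j|/L_j\leq3\eta_i$ for every $i$, so $\alpha_j/L_j\to0$. Since
$$
W(h)=\big(A-\alpha_jJ-(f(0)-\alpha_j)I\big)/L_j,
$$
tightness implies $\dE\mu_{W(h)}\to\delta_0$. Proposition \ref{prop:main}, with $\beta=0$ and $R=1$, provides constants $\alpha_j'$ such that $Q_{\eta_j}((F-\alpha'_j)/L_j)\to0$. For large $j$, we could then have used $L_j/2$ in place of $L_j$, a contradiction.

So $(L_j)$ is bounded. By \eqref{eq:chain}, $\alpha_j$ converges to some $\alpha$ and $|\alpha_j-\alpha|=O(\eta_j)$. It follows that $\sup_\eta Q_\eta(F-\alpha)<\infty$. For this $\alpha$, the function $h$ of \eqref{eq:scale} is admissible.

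\subsubsection*{Step 3 : end of proof}
Suppose that \eqref{eq:tight} fails for this $\alpha$. Then there are $\delta>0$, a subsequence of $n$ and $L=L(n)\to\infty$ such that
$$
\int_{-1}^1(h/L)^2\wedge p=Q_{1/\sqrt p}\big((F-\alpha)/L\big)\geq\delta .
$$
The sequence $h/L$ is admissible, and $\dE\mu_{W(h/L)}\to\delta_0$ by tightness. By Proposition \ref{prop:main}, $\int_{-1}^1(h/L-c_n)^2\wedge p\to0$ for some $c_n$. As $h$ is admissible, $h/L\to0$ in measure on $[-1,1]$. Hence $c_n\to0$, which contradicts the display. \qed

\subsection{Proof of Theorem \ref{th:main}}

Under \eqref{eq:diff}, the function $h$ of \eqref{eq:scale} is admissible and satisfies \eqref{eq:aff} with $c_n=0$. Proposition \ref{prop:main} and \eqref{eq:pert} give the convergence.

Conversely, assume the convergence. Then $\dE\mu_A$ is tight. By Step 2 of the preceding proof, $h(t)=\sqrt p\,(F(t/\sqrt p)-\alpha')$ is admissible for some $\alpha'$. By \eqref{eq:scale}, $\dE\mu_{W(h)}$ converges to the law of $\alpha'-\alpha+2\beta-2\beta S$. Proposition \ref{prop:main} yields $\alpha'=\alpha$ and \eqref{eq:aff}.

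Let $F_1(t)=F(t)-\alpha-\beta t$. For large $j$, choose $n$ with $\eta_j\leq p^{-1/2}\leq2\eta_j$ and put $d_j=c_n/\sqrt p$. Then $d_j\to0$ and $Q_{\eta_j}(F_1-d_j)\to0$. By \eqref{eq:camp}, $d_j-d_{j+1}=o(\eta_j)$, and summing gives $d_j=o(\eta_j)$. Hence $Q_{\eta_j}(F_1)\to0$, which implies \eqref{eq:diff}. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $\mu$ be the common limit. With probability tending to $1$, the off-diagonal entries of $A$ only involve the values of $f$ near $2$, so we may assume that $f$ is bounded. By Theorem \ref{th:main2}, for some $\alpha$ the function $h$ of \eqref{eq:scale} is admissible, and $|h|=O(\sqrt p)$. By Proposition \ref{prop:mom}, $\mu$ has a finite variance, which we write as $\sigma^2/y$, and $\dE b_2(u)\to\sigma^2$ for both choices of $Y$. Differentiating the Gaussian density shows that $b_2$ and $b_2'$ are bounded by a polynomial independent of $n$. It also shows that $\Sigma(\eta)=\eta^{-2}\VAR F(\eta g)$ is a Lipschitz function of $\log\eta$.

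For the ball, $u\to0$ in probability, so $4\Sigma(2/\sqrt p)=b_2(0)\to\sigma^2$. Since $p(n+1)/p(n)\to1$, we get $\Sigma(\eta)\to\sigma^2/4$ as $\eta\to0$.

For the Gaussian vector, $u$ converges in law to $\mathcal N(0,4)$. Let $q_k=q_k(n)$ be the coefficients of $h(\sqrt8\,g)$ in the orthonormal Hermite basis. Then
$$
\sum_{k\geq1}q_k^2=8\Sigma(\sqrt{8/p})\to2\sigma^2,\qquad\sum_{k\geq1}(1-2^{-k})q_k^2=\dE b_2(u)+o(1)\to\sigma^2 .
$$
It follows that $\sum_{k\geq2}q_k^2\to0$. Since $q_0$ and $q_1$ are bounded, \eqref{eq:aff} holds along a subsequence for some $\beta$. By Proposition \ref{prop:main}, $\mu$ is an affine image of $\nu_{MP}$, and Theorem \ref{th:main} applies. \qed

\end{document}
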